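\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cL}{\mathcal L}
\newcommand{\cS}{\mathcal S}
\newcommand{\cN}{\mathcal N}
\newcommand{\cF}{\mathcal F}
\newcommand{\bD}{\mathbf D}
\newcommand{\jb}[1]{\langle #1\rangle}
\DeclareMathOperator{\dv}{div}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}
\title[Schr\"odinger maps with random data]{Probabilistic global well-posedness of Schr\"odinger maps above the energy regularity using expansions of infinite order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider Schr\"odinger maps
$$\partial_t\phi=\phi\times\Delta\phi,\qquad \phi:\R\times\R^d\to\mathbb S^2,\qquad d\ge3,$$
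whose initial datum, in the stereographic coordinate, is the unit-scale Wiener randomization of a small function $f\in H^s(\R^d)$. For every $s>1$ we show that, with high probability, there is a unique global solution and that it scatters. The scaling exponent is $d/2$, so in every dimension this covers the whole supercritical range above the energy space. The solution is the sum of its full multilinear expansion in the data. The exponent $1$ is optimal for this conclusion, since for $s<1$ the cubic term can diverge almost surely. The proof combines a gauge transformation, two scales of directional space-time norms, and an induction on the order of the expansion.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper concerns the random data Cauchy problem for the Schr\"odinger map equation
\begin{equation}\label{SM}
\partial_t\phi=\phi\times\Delta\phi=\partial_j(\phi\times\partial_j\phi),\qquad \phi:\R\times\R^d\to\mathbb S^2\subset\R^3 .
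\end{equation}
Repeated spatial indices are summed. In the stereographic coordinate
\[
\phi=\Pi(u):=\frac{(2\Re u,\,2\Im u,\,1-|u|^2)}{1+|u|^2}
\]
the equation becomes
\begin{equation}\label{eq}
\cL u:=(i\partial_t+\Delta)u=\frac{2\bar u}{1+|u|^2}\,\partial_ju\,\partial_ju .
\end{equation}
The symmetry $u\mapsto u(\lambda^2t,\lambda x)$ preserves the $\dot H^{d/2}$ norm of the datum, while the conserved energy is $\|\nabla\phi\|_{L^2}^2$. Throughout we take $d\ge3$, so that the problem is energy supercritical.

We ask whether \emph{typical} data of regularity below $d/2$ give rise to strong solutions. We prove that small data do, globally in time, at every regularity $s>1$.

\subsection{History and background}
Global well-posedness of \eqref{SM} for small data in $\dot B^{d/2}_{2,1}$, $d\ge 3$, is due to Ionescu and Kenig \cite{IK} and to Bejenaru \cite{Bej}. The critical Sobolev space was reached by Bejenaru, Ionescu and Kenig \cite{BIK} for $d\ge4$, and by the same authors with Tataru \cite{BIKT} for $d\ge2$. See \cite{Dod,Bej26} for later work at the critical regularity. Wang, Han and Huang \cite{WHH} and Wang \cite{Wang} treated derivative nonlinearities of this type for small data in modulation spaces $M^\sigma_{2,1}$. These spaces contain some functions outside $H^{d/2}$, but they require $\ell^1$ summability over unit frequency cubes. In particular, $H^s$ with $s\le d/2$ embeds in no $M^\sigma_{2,1}$ with $\sigma\ge0$.

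The random data theory goes back to Bourgain \cite{Bou} and to Burq and Tzvetkov \cite{BT}. For the cubic NLS on $\R^d$, B\'enyi, Oh and Pocovnicu used the Wiener randomization \cite{BOP15} and later expansions of higher order \cite{BOP19}. Dodson, L\"uhrmann and Mendelson \cite{DLM} showed that randomization improves the directional estimates of \cite{IK}. Casteras, F\"oldes and Uraltsev \cite{CFU}, and then Casteras, F\"oldes, Oliveira and Uraltsev \cite{CFOU}, joined the two techniques. Their key idea is our starting point. It is to use two scales of directional norms: a scale $X$, which controls every solution, and a scale $Y$, in which the transverse variables cost no derivatives. Each term of the multilinear expansion lies in $Y$, because each of its monomials in the random variables has small Fourier support.

In these works the expansion stops at a finite order and the remainder is smoother than the data. For \eqref{eq} no such smoothing is expected, since a high frequency wave acquires a phase of order one when it crosses a low frequency wave. Fewer results are known for derivative nonlinearities. Hirayama and Okamoto \cite{HO} treated the nonresonant nonlinearity $\partial(\bar u^m)$, and \cite{CCMNS} bounds the individual Picard iterates of derivative wave equations. Bringmann \cite{Bri} overcame the lack of smoothing for a wave equation by conditioning on low frequencies, an idea which is also central to the work of Deng, Nahmod and Yue \cite{DNY}. Krieger, L\"uhrmann and Staffilani \cite{KLS} obtained small global solutions of the Maxwell--Klein--Gordon system at a regularity slightly below scaling. We know of no earlier probabilistic well-posedness result for \eqref{SM} on $\R^d$ below scaling.

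\subsection{Statement of main results and contextual remarks}
Let $f^\omega=\sum_{k\in\Z^d}g_kQ_kf$ be the Wiener randomization of $f$, recalled in Section~\ref{s:rand}, and let $f_L^\omega$ be the part of this sum with $|k|\le2^L$.

\begin{theorem}\label{main}
Let $d\ge3$ and $s>1$. There are $c,C,\gamma>0$ such that, for every $f\in H^s(\R^d)$, the following holds with probability at least $1-C\exp(-c\|f\|_{H^s}^{-\gamma})$.
\begin{enumerate}
\item Equation \eqref{eq} with $u(0)=f^\omega$ has a global solution
\begin{equation}\label{class}
u\in C_b(\R;H^s)\cap L^2(\R;W^{1,\infty})\cap L^\infty(\R;W^{1,\infty}).
\end{equation}
It is the sum of its Picard series, which converges absolutely in this space.
\item On any interval $I\ni0$, $\phi=\Pi(u)$ is the only weak solution of \eqref{SM} with datum $\Pi(f^\omega)$ such that $\phi-e_3\in L^\infty(I;H^1)$ and $\nabla\phi\in L^2(I;L^\infty)$.
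\item The solutions with data $f^\omega_L$, $L=0,1,\dots$, are global and smooth, and they converge to $u$ in the space \eqref{class}.
\item The limits of $e^{-it\Delta}u(t)$ as $t\to\pm\infty$ exist in $H^s$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{sharp}
Let $d\ge3$ and $s<1$. There are $f\in H^s(\R^d)$ and $t_0>0$ such that, almost surely, the cubic terms $u_3^L$ of the Picard series with data $f_L^\omega$ satisfy
\[
\sup_L\|u_3^L(t)\|_{H^s}=\infty\qquad\text{for all }t\in(0,t_0].
\]
\end{theorem}

Randomization gains no Sobolev regularity \cite[Lemma B.1]{BT}. Thus Theorem~\ref{main} lowers the regularity required by the deterministic Sobolev theory by any amount less than $(d-2)/2$.

The theorem also has consequences for $f$ of any size. The proof shows that for almost every $\omega$ its conclusions hold for $\lambda f^\omega$ when $0<\lambda<\lambda_0(\omega)$. Moreover, if $1<s<d/2$, then $\|f(\cdot/\mu)\|_{H^s}\to0$ as $\mu\to0$. Hence, by the rescaling used in \cite{BOP15}, randomizing $f$ on cubes of side $\mu$ gives a global scattering solution with probability tending to one.

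We do not treat the endpoint $s=1$, nor local existence for large data randomized at unit scale. Theorem~\ref{sharp} rules out convergence of the Picard series for $s<1$. It does not assert that no solution exists.

\subsection{Outline of the argument}
\subsubsection*{First step} A gauge transformation gives a new unknown $w=u+O(u^3)$. The multilinear terms in its equation are bounded, with no loss of derivatives, when any one input is in $X$ and the others are in $Y$. The maximal estimate of \cite{CFOU} with transverse $L^2$ norm is local in time, so we replace it, and the smoothing estimate paired with it, by a pair adapted to unit time intervals.

\subsubsection*{Second step} If a source term is a random polynomial whose coefficients have Fourier supports of diameter $R$, then the solution of the linear equation lies in $Y$ and not only in $X$. This costs a power of $R$, an arbitrarily small amount of regularity, and a constant for each random factor.

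\subsubsection*{Third step} We sum the whole expansion, so there is no remainder. In a term of order about $2^j$, at most one input has order above $2^{j-1}$. We place that input in $X$, so that the second step is needed only when the order doubles. At that moment we condition on the frequencies up to about $2^{Kj^2}$, with $K$ large. The power of $R$ is then subexponential in the order, and the cost of the remaining random factors is paid by their decay in frequency. The bookkeeping is in the spirit of the majorant method for small divisors \cite{Sie}.

\subsection*{Organization of the paper}
Section~\ref{s:not} introduces the norms, the randomization and the gauge. Sections~\ref{s:lin} and~\ref{s:ev} treat the linear equation. The three steps above are carried out in Sections~\ref{s:mult}, \ref{s:prob} and~\ref{s:it}. Theorem~\ref{main} is proved in Section~\ref{s:pf} and Theorem~\ref{sharp} in the appendix.

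\section{Notation and setup}\label{s:not}

The letter $N$ denotes a dyadic number, $N\ge1$. The Littlewood--Paley projection $P_N$ has symbol supported in $\{N/2\le|\xi|\le2N\}$, or in $\{|\xi|\le2\}$ if $N=1$. The \emph{spectrum} of a function is the support of its spatial Fourier transform. A function \emph{has frequency $N$} if $\jb\xi\approx N$ on its spectrum. We write $J=(1-\Delta)^{-1}$. Except in the appendix, we fix $s>1$ and put
\[
\delta=\min\big(1,\tfrac{s-1}4\big),\qquad \sigma_*=s-2\delta\ge1+2\delta .
\]
Constants may depend on $d$, $s$ and the fixed cutoff functions.

\subsection{Directional norms}
Let $L_j^{a,b}=L^a_{x_j}L^b_{t,x'}$, where $x'$ collects the coordinates other than $x_j$. Let $B_z$ be the unit ball centered at $z\in\R^d$, and let $I$ range over the intervals $[n,n+1]$, $n\in\Z$. For $16\le r\le\infty$ we define maximal and smoothing norms by
\begin{align*}
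\|y\|_{M_r}&=\|y\|_{L^r_{t,x}}+\|y\|_{L^2_tL^r_x}+\sum_{j=1}^d\|y\|_{L_j^{2,r}},&
\|y\|_{S_r}&=\big\|\|y\|_{L^2(I;L^r(B_z))}\big\|_{\ell^2_IL^r_z},\\
\|v\|_{M_*}&=\sup_I\big\|\|v\|_{L^\infty(I;L^2(B_z))}\big\|_{L^2_z},&
\|v\|_{S_*}&=\sup_{\|y\|_{M_\infty}\le1}\|vy\|_{L^2_{t,x}} .
\end{align*}
All these norms are invariant under spatial translations and monotone in the modulus of the function. H\"older's inequality gives
\begin{gather}
\|vy\|_{L^2_{t,x}}\lesssim\min\big(\|v\|_{S_*}\|y\|_{M_\infty},\ \|v\|_{M_*}\|y\|_{S_\infty}\big),\label{pair}\\
\|v\|_{S_*}\le\min\big(\|v\|_{L^2_{t,x}},\ \|v\|_{L^\infty_tL^2_x},\ \|v\|_{L_j^{\infty,2}}\big).\label{Sstar}
\end{gather}

\subsection{Randomization}\label{s:rand}
Fix a smooth $\zeta\ge0$, supported in $[-1,1]^d$ and equal to $1$ near the origin, with $\sum_{k\in\Z^d}\zeta(\xi-k)=1$. Let $Q_k$ be the multiplier with symbol $\zeta(\xi-k)$, and let $g_k$ be independent standard complex Gaussians. Then $f^\omega=\sum_k g_kQ_kf$. We write $g_k=|g_k|e^{i\theta_k}$. The phases $\theta_k$ are uniformly distributed, and they are independent of each other and of the moduli.

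\subsection{The gauge}\label{s:gauge}
We use the differentiated equation of Chang, Shatah and Uhlenbeck \cite{CSU}, in a version of the Coulomb gauge which is regular at frequency zero. Let $u$ be a smooth solution of \eqref{eq}. With $\partial_0=\partial_t$ and $0\le\mu,\nu\le d$, set
\[
\rho=\frac1{1+|u|^2},\quad q_\mu=\rho\,\partial_\mu u,\quad a_\mu=-2\Im(\bar uq_\mu),\quad \bD_\mu=\partial_\mu+ia_\mu .
\]
Direct differentiation gives
\[
\bD_\mu q_\nu=\rho\,\partial_\mu\partial_\nu u-2\bar uq_\mu q_\nu,\qquad
\partial_\mu(\bar uq_\nu)=\bar q_\mu q_\nu+\bar u^2q_\mu q_\nu+\bar u\,\bD_\mu q_\nu .
\]
Therefore $\bD_\mu q_\nu=\bD_\nu q_\mu$, equation \eqref{eq} reads $q_0=i\bD_lq_l$, and
\begin{equation}\label{curv}
\cF_{\mu\nu}:=\partial_\mu a_\nu-\partial_\nu a_\mu=-4\Im(\bar q_\mu q_\nu).
\end{equation}
Write $q=(q_1,\dots,q_d)$, and similarly for $a$ and $A$ below. Substituting the formula for $q_0$, we find
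\begin{equation}\label{a0}
\begin{aligned}
a_0&=-2\Re\big(\partial_l(\bar uq_l)-|q|^2-(\bar uq_l)(\bar uq_l)\big),\\
\cF_{0j}&=4\partial_l\Re(\bar q_lq_j)-2\partial_j|q|^2 .
\end{aligned}
\end{equation}
Also $(i\bD_0+\bD_j\bD_j)q_l=\bD_l(iq_0+\bD_jq_j)+[\bD_j,\bD_l]q_j=i\cF_{jl}q_j$. Now put
\[
\chi=-J\dv a,\qquad \psi=e^{i\chi}q,\qquad A_\mu=a_\mu-\partial_\mu\chi .
\]
The last equation becomes
\begin{equation}\label{psi}
\cL\psi_l=-2iA\cdot\nabla\psi_l+\big(A_0-i\dv A+|A|^2\big)\psi_l+i\cF_{jl}\psi_j .
\end{equation}
Since $1+J\Delta=J$ and $\partial_ta_j=\cF_{0j}+\partial_ja_0$, we have
\begin{equation}\label{A}
A=(1+\nabla J\dv)a,\qquad \dv A=J\dv a,\qquad A_0=Ja_0+J\partial_j\cF_{0j}.
\end{equation}
Our unknown will be the scalar function
\begin{equation}\label{w}
w=\Psi(u):=J(u-\dv\psi)=u-J\dv\big((\rho e^{i\chi}-1)\nabla u\big).
\end{equation}

\section{Linear estimates}\label{s:lin}

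The first proposition applies to all free waves, and the second to waves with unit-scale spectrum.

\begin{proposition}[General data]\label{free}
If $v\in L^2$ has frequency $N$, then
\[
N^{1/2}\|e^{it\Delta}v\|_{S_*}+N^{-1/2}\|e^{it\Delta}v\|_{M_*}\lesssim\|v\|_{L^2}.
\]
\end{proposition}

\begin{proposition}[Unit-scale data]\label{unit}
Suppose in addition that the spectrum of $v$ lies in a unit cube, and let $y=e^{it\Delta}v$. Then, uniformly in $r$,
\begin{align}
\|y\|_{L^r_{t,x}}+\|y\|_{L^2_tL^r_x}+N^{-1/2}\|y\|_{M_r}&\lesssim\|v\|_{L^2},&&16\le r\le\infty,\label{unitM}\\
N^{1/2}\|y\|_{S_r}&\lesssim r^{1/2}N^{9/r}\|v\|_{L^2},&&16\le r<\infty.\label{unitS}
\end{align}
\end{proposition}

The case $r=\infty$ of \eqref{unitM} is known \cite{WHH,DLM}.

\subsection{Proof of Proposition~\ref{free}}
For $N\lesssim1$ the $S_*$ bound follows from \eqref{Sstar} and conservation of mass. For large $N$, split $v=\sum_jv_j$ with $|\xi_j|\gtrsim N$ on the spectrum of $v_j$. On each half-space $\pm\xi_j>0$, the substitution $\tau=-|\xi|^2$ and Plancherel's theorem in $(t,x')$ give $\|e^{it\Delta}v_j\|_{L_j^{\infty,2}}\lesssim N^{-1/2}\|v_j\|_{L^2}$. We conclude by \eqref{Sstar}.

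Next let $y=e^{it\Delta}v$, and let $\varphi\ge0$ be a bump function equal to $1$ on $B_0$. Then
\[
\Big|\frac d{dt}\int\varphi(x-z)|y|^2dx\Big|\le2\int|\nabla\varphi(x-z)|\,|y|\,|\nabla y|\,dx .
\]
Integration over $t\in I$ and $z\in\R^d$ gives $\|y\|_{M_*}^2\lesssim N\|v\|_{L^2}^2$. \qed

\subsection{Proof of Proposition~\ref{unit}}
Let $k$ be the center of the cube. Choose a real $\varphi\in C_c^\infty(\R)$ equal to $1$ on $[-d,d]$, and put
\[
K(t,x)=\int e^{ix\cdot\xi-it|\xi|^2}\prod_{l=1}^d\varphi^2(\xi_l-k_l)\,d\xi .
\]
Galilean invariance and stationary phase give, for every $m$,
\[
|K(t,x)|\lesssim_m\jb t^{-d/2}\big\langle(x-2tk)/\jb t\big\rangle^{-m}.
\]
For $r\in\{16,\infty\}$ it follows that
\[
\|K(t)\|_{L_x^{r/2}}\lesssim\jb t^{-3d/8},\qquad
\|K(t,x_j,x')\|_{L^{r/2}_{t,x'}}\lesssim\jb{x_j/N}^{-3d/8}.
\]
For the second bound, use the decay in $t$ where $\jb t\ge c|x_j|/N$, and use $|x_j-2tk_j|\ge|x_j|/2$ elsewhere. Since $3d/8>1$, the $TT^*$ argument and Young's inequality give \eqref{unitM} for these two values of $r$. H\"older's inequality gives the others.

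We next show that
\begin{equation}\label{log}
\|y\|_{S_\infty}^2\lesssim N^{-1}\log(2N)\|v\|^2_{L^2}.
\end{equation}
For $N\lesssim1$ this follows from the $L^2_tL^\infty_x$ bound, so let $N$ be large. Because the spectrum lies in a unit cube, $\sup_{B_z}|y(t)|^2\lesssim\int\jb{x-z}^{-d-1}|y(t,x)|^2dx$. It therefore suffices to bound $\sum_I\|T_Iv\|^2_{L^2(I)}$, where $T_Iv(t)=y(t,x_I)$ and the points $x_I$ are arbitrary.

After a rotation we may assume that $k=|k|e_1$. We insert the cutoff $\prod_l\varphi(\xi_l-k_l)$ in $T_I$. If $I=I'+n$, then $T_IT_{I'}^*$ is a constant times convolution in time with $K(t,x_I-x_{I'})\varphi(t-n)$. Factor $K=K_1(t,x_1)K'(t,x')$. The substitution $\tau=-\xi_1^2$ shows that the temporal Fourier transform of $K_1$ is $O(N^{-1})$. The function $K'(t,x')\varphi(t-n)$ and its first two time derivatives are $O(\jb n^{-(d-1)/2})$, so its temporal Fourier transform has $L^1$ norm of the same size. Using also the pointwise bound on $K$ and $d\ge3$, we get
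\[
\|T_IT_{I'}^*\|\lesssim\min\big(N^{-1}\jb n^{-1},\ \jb n^{-3/2}\big).
\]
The sum over $n$ is $O(N^{-1}\log N)$, and Schur's test proves \eqref{log}.

By Minkowski's inequality, $\|y\|_{S_{16}}\lesssim\|y\|_{L^2_tL^{16}_x}\lesssim\|v\|_{L^2}$. Now \eqref{unitS} follows from $\|y\|_{S_r}\le\|y\|_{S_{16}}^{16/r}\|y\|_{S_\infty}^{1-16/r}$ and $\log(2N)\lesssim rN^{2/r}$. \qed

\section{Evolution norms}\label{s:ev}

We define
\begin{align*}
\|v\|_{X_N}&=\|v\|_{L^\infty_tL^2_x}+N^{1/2}\|v\|_{S_*}+N^{-1/2}\|v\|_{M_*},\\
\|v\|_{Y_N}&=\|v\|_{X_N}+\|v\|_{L^\infty_{t,x}}+\|v\|_{L^2_tL^\infty_x}+N^{1/2}\|v\|_{S_\infty}+N^{-1/2}\|v\|_{M_\infty}.
\end{align*}
By \eqref{pair},
\begin{equation}\label{bil}
\|ab\|_{L^2_{t,x}}\lesssim\Big(\frac{N'}{N}\Big)^{1/2}\min\big(\|a\|_{X_N}\|b\|_{Y_{N'}},\ \|a\|_{Y_N}\|b\|_{X_{N'}}\big).
\end{equation}
A \emph{source} is a triple $D=(v,F,G)$, consisting of a datum and two forcing terms, with $P_1G=0$. We set
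\begin{align*}
\cS D&=e^{it\Delta}v-i\int_0^te^{i(t-t')\Delta}(F+G)(t')\,dt',\\
\|D\|_{\cN_N}&=\|v\|_{L^2}+\|F\|_{L^1_tL^2_x}+N^{-1/2}\sum_{j=1}^d\|G\|_{L_j^{1,2}} .
\end{align*}
Finally $\|v\|_{X^\sigma}^2=\sum_NN^{2\sigma}\|P_Nv\|^2_{X_N}$, and $Y^\sigma$, $\cN^\sigma$ are defined in the same way. By translation invariance, a multiplier with a smooth symbol of order $m$ maps each of these spaces to the one of index $\sigma-m$.

\begin{proposition}\label{inh}
For every $\sigma$ we have $\|\cS D\|_{X^\sigma}\lesssim\|D\|_{\cN^\sigma}$, uniformly in $\sigma$.
\end{proposition}

The proof writes $\cS D$ as a superposition of truncated free waves, as in \cite{BIKT}. We need a version for families which keeps track of the spectrum.

\begin{lemma}\label{rep}
Let $N\ge2$ and $R\ge1$. Let $(G_\kappa)$ be a finite family of functions whose spectra lie in $\{N/2\le|\xi|\le2N\}$ and have diameter at most $R$. There are a measure space and functions $|m_\lambda(t,x)|\le1$, independent of $\kappa$, such that
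\[
\cS(0,0,G_\kappa)=\int m_\lambda\,e^{it\Delta}v_{\lambda,\kappa}\,d\lambda .
\]
Here each $v_{\lambda,\kappa}$ has frequency $N$ and spectrum of diameter $O(R)$, and
\[
\int\|v_{\lambda,\kappa}\|_{\ell^2_\kappa L^2}\,d\lambda\lesssim N^{-1/2}\sum_{j=1}^d\big\|\|G_\kappa\|_{\ell^2_\kappa}\big\|_{L_j^{1,2}} .
\]
\end{lemma}

\begin{proof}
We may assume $R\le4N$. After a smooth angular decomposition, and by symmetry, we may also assume that $\xi_1\in[a_\kappa,b_\kappa]\subset[cN,2N]$ on the spectrum of $G_\kappa$, with $b_\kappa-a_\kappa\le R$. A tilde will denote the Fourier transform in $(t,x')$. With $\mu=-\tau-|\xi'|^2$, the operator $\cL$ becomes $\partial_1^2+\mu$. Split $G_\kappa=G_\kappa'+G_\kappa''$, where $\widetilde G'_\kappa$ is the restriction of $\widetilde G_\kappa$ to
\[
(a_\kappa-cR/8)^2\le\mu\le(b_\kappa+cR/8)^2 .
\]
This splitting does not increase the $L^2_{t,x'}$ norm at any $x_1$.

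A solution of $\cL U'_\kappa=G'_\kappa$ is given by
\[
\widetilde U'_\kappa(x_1)=\int\frac{e^{i\sqrt\mu\,|x_1-y|}}{2i\sqrt\mu}\,\widetilde G_\kappa'(y)\,dy .
\]
The substitution $\xi_1=\pm\sqrt\mu$ turns this into
\[
U'_\kappa=\sum_\pm\int\mathbf 1_{\{\pm(x_1-y)>0\}}\,e^{it\Delta}v_{y,\pm,\kappa}\,dy,\qquad
\|v_{y,\pm,\kappa}\|_{L^2}\lesssim N^{-1/2}\|G_\kappa(y)\|_{L^2_{t,x'}} .
\]
The restriction on $\mu$ gives the required spectral properties of $v_{y,\pm,\kappa}$.

On the space-time Fourier support of $G''_\kappa$, the modulation $\lambda=\tau+|\xi|^2=\xi_1^2-\mu$ satisfies $|\lambda|\gtrsim NR$. Dividing by the symbol $-\lambda$ of $\cL$, we solve $\cL U''_\kappa=G''_\kappa$ by
\[
U''_\kappa=\int_{|\lambda|\gtrsim NR}e^{i\lambda t}e^{it\Delta}v_{\lambda,\kappa}\,d\lambda .
\]
The Cauchy--Schwarz inequality in $\lambda$, Bernstein's inequality in $x_1$ and Minkowski's inequality give
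\[
\int\|v_{\lambda,\kappa}\|_{\ell^2_\kappa L^2}d\lambda\lesssim(NR)^{-\frac12}\|G_\kappa\|_{\ell^2_\kappa L^2_{t,x}}
\lesssim N^{-\frac12}\|G_\kappa\|_{\ell^2_\kappa L_1^{1,2}}\le N^{-\frac12}\big\|\|G_\kappa\|_{\ell^2_\kappa}\big\|_{L_1^{1,2}} .
\]

By dominated convergence, $U_\kappa=U'_\kappa+U''_\kappa$ belongs to $C(\R;L^2)$. Hence $\cS(0,0,G_\kappa)=U_\kappa-e^{it\Delta}U_\kappa(0)$. The norm $\|U_\kappa(0)\|_{\ell^2_\kappa L^2}$ is bounded by the integrals just estimated. Since $U_\kappa$ is obtained from $G_\kappa$ by multipliers in $(t,x')$ and convolution in $x_1$, its spectrum lies in the product of $[a_\kappa,b_\kappa]$ with the $\xi'$-projection of the spectrum of $G_\kappa$. So the last free wave also has the required form.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{inh}]
We have
\begin{equation}\label{repF}
\cS(0,F,0)=-i\int\big(\mathbf 1_{\{0<t'<t\}}-\mathbf 1_{\{t<t'<0\}}\big)\,e^{it\Delta}\big(e^{-it'\Delta}F(t')\big)\,dt' .
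\end{equation}
Apply this to $P_NF$, and apply Lemma~\ref{rep} with $R=4N$ to the single function $P_NG$. Since the $X_N$ norm is monotone in the modulus, the claim follows from Proposition~\ref{free}.
\end{proof}

\section{Multilinear estimates}\label{s:mult}

In this section all inputs lie in $C(\R;L^2)$ and have compact spectrum, so all dyadic sums are finite. Multilinear means multilinear over $\R$. Let $Z=X^s\cap Y^{\sigma_*}$, with the larger of the two norms.

\begin{definition}
An $m$-linear operator $T$ is \emph{tame} with constant $c$ if, for all $\sigma\in[\sigma_*,s]$ and $1\le l\le m$,
\begin{align}
\|T(u_1,\dots,u_m)\|_{X^\sigma}&\le c\,\|u_l\|_{X^\sigma}\prod_{l'\ne l}\|u_{l'}\|_{Y^\sigma},\label{T1}\\
\|T(u_1,\dots,u_m)\|_{X^s}&\le c\prod_{l'}\|u_{l'}\|_Z,\label{T2}\\
\|T(u_1,\dots,u_m)\|_{Y^\sigma}&\le c\prod_{l'}\|u_{l'}\|_{Y^\sigma}.\label{T3}
\end{align}
A source-valued operator is \emph{tame} if \eqref{T1} and \eqref{T2} hold with $\cN^\sigma$ and $\cN^s$ on the left. A power series $\sum_{m\ge1}T_m(u,\dots,u)$ is \emph{tame} if, for some $C$, each $T_m$ is tame with constant $C^m$.
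\end{definition}

Substituting tame operators into a tame operator multiplies the constants. Hence compositions of tame series are tame. The formal inverse of a tame series $u+\sum_{m\ge2}T_m(u,\dots,u)$ is also tame. Indeed, its constants are majorized by the Taylor coefficients of the analytic solution of $b(t)=t+\sum_{m\ge2}(Cb(t))^m$, $b(0)=0$.

We will check tameness through a dyadic criterion. Let $m\in\{2,3\}$ and consider inputs $P_{N_l}u_l$. Let $N_+$ be the largest of the $N_l$ and $N_-$ the second largest. For our operators, $P_NT$ vanishes unless $N\lesssim N_+$. Suppose that the dyadic versions of \eqref{T1} and \eqref{T3}, with the norms $X_N,Y_N,\cN_N$ and $X_{N_l},Y_{N_l}$, hold with constant
\begin{equation}\label{crit}
C\,N^{-1}N_-^\delta\,N_1\cdots N_m .
\end{equation}
For a source only \eqref{T1} is required. After inserting the weights, this constant is at most $C(N/N_+)^{2\delta}N_-^{-\delta}$. Schur's test then gives \eqref{T1} and \eqref{T3}. It also gives \eqref{T2}, if the input of highest frequency is measured in $X^s$ and the others in $Y^{\sigma_*}$.

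\begin{lemma}\label{two}
The operators $(a,b)\mapsto ab$ and $(a,b)\mapsto\jb\nabla^{-1}(a\,\partial_jb)$ are tame.
\end{lemma}

\begin{proof}
It suffices to prove the dyadic bounds for the product with constant $CN_-^{1/2}$, since the derivatives contribute at most $CN_+/N$. Let $a$ have frequency $N_+$ and $b$ frequency $N_-$. If $P_N(ab)\neq0$, then $N\lesssim N_+\lesssim NN_-$. For $W\in\{X,Y\}$, comparison of the weights gives
\[
\|P_N(ab)\|_{W_N}\lesssim(N_+/N)^{1/2}\|ab\|_{W_{N_+}}\lesssim N_-^{1/2}\|a\|_{W_{N_+}}\|b\|_{L^\infty_{t,x}} .
\]
It remains to consider $\|a\|_{Y_{N_+}}=\|b\|_{X_{N_-}}=1$. Since $|a|\le1$, we have $\|ab\|_{L^\infty_tL^2_x}\le1$ and $\|ab\|_{M_*}\le N_-^{1/2}$. By \eqref{Sstar} and \eqref{bil}, $N^{1/2}\|ab\|_{S_*}\lesssim N_-^{1/2}$.
\end{proof}

\begin{lemma}\label{three}
Let $\mathfrak m$ be a multiplier with a smooth symbol of order zero, and let $\mathcal A(a,b)=(1+\nabla J\dv)(a\nabla b)$. Each of the expressions
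\[
\jb\nabla^{-1}\Big[\mathfrak m\big(\jb\nabla u_1\,\jb\nabla u_2\big)\,\jb\nabla u_3\Big],\qquad
\jb\nabla^{-1}\Big[\mathcal A(u_1,u_2)\cdot\nabla\jb\nabla u_3\Big]
\]
can be written as $F+G$, where $(0,F,G)$ is a tame trilinear source.
\end{lemma}

\begin{proof}
Localize $u_l$ to frequency $N_l$, normalize the dyadic norms of the inputs to be $1$, and put $n=\min(N_1,N_2)\le N_-$. A product of functions with frequencies $N_1,N_2$ has spectrum either in a dyadic annulus or in a ball of radius $O(n)$. On such a product, a multiplier of order zero acts by convolution with a kernel of mass $O(\log 2n)$. By translation invariance, we may discard the multiplier at this cost.

The product of one factor in $L^\infty_tL^2_x$ and two factors in $L^2_tL^\infty_x$ lies in $L^1_tL^2_x$. This proves \eqref{crit} for the first expression, with $G=0$.

For the second expression, the identity $(1+\nabla J\dv)\nabla=\nabla J$ gives
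\[
\mathcal A(a,b)=\nabla J(ab)-\mathcal A(b,a).
\]
So the derivative can always be placed on the factor of lower frequency. Thus $\mathcal A(u_1,u_2)$ is a superposition of products of translates of $u_1$ and $u_2$, of total mass $O(n\log2n)$.

The terms with $N_3\le8\max(N_1,N_2)$ go into $F$. Their $L^1_tL^2_x$ norm is $O(N^{-1}n\log(2n)N_3^2)$. This is acceptable because $nN_3\lesssim N_1N_2$.

The remaining terms go into $G$. They have $N\approx N_3$ and are annihilated by $P_1$. At least one of $u_1,u_2$, say $u_2$, is measured in $Y$. By \eqref{bil}, for every $j$,
\[
\|u_1u_2u_3\|_{L_j^{1,2}}\le\|u_1u_3\|_{L^2_{t,x}}\|u_2\|_{L_j^{2,\infty}}\lesssim N_3^{-1/2}(N_1N_2)^{1/2},
\]
and the same holds for translates. The $\cN_N$ norm is therefore at most a constant times
\[
N^{-3/2}\,n\log(2n)\,N_3^{3/2}(N_1N_2)^{1/2}\lesssim N^{-1}\log(2n)\,N_1N_2N_3 .\qedhere
\]
\end{proof}

We apply these lemmas to formal solutions. Let $z_0,z_1,\dots$ be real indeterminates, and let $f_{(\ell)}\in L^2$ have compact spectrum. Picard iteration defines a unique formal series $u=\sum_{\alpha\ne0}z^\alpha u_\alpha$ solving \eqref{eq} with datum $\sum_\ell z_\ell f_{(\ell)}$. Its coefficients belong to $C^\infty(\R;L^2)$ and have compact spectrum. The identities of Section~\ref{s:gauge} are algebraic, so they hold for this series.

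\begin{proposition}\label{renorm}
The series $\Psi$ and $\Psi^{-1}$ are tame. There is a tame source-valued series $\sum_{m\ge2}T_m$ such that, for every formal solution $u$, the series $w=\Psi(u)$ satisfies
\begin{equation}\label{fix}
w=\cS D,\qquad D=(u(0),0,0)+\sum_{m\ge2}T_m(w,\dots,w).
\end{equation}
The $T_m$ are built from products, complex conjugation, spatial Fourier multipliers and restriction to $t=0$.
\end{proposition}

\begin{proof}
By Lemma~\ref{two}, the following series in $u$ are tame, in this order:
\[
\rho-1,\qquad\rho\bar u,\qquad\chi=2\Im J\dv(\rho\bar u\nabla u),\qquad\rho e^{i\chi}-1,\qquad\Psi(u).
\]
Since $\Psi(u)-u$ has no linear part, $\Psi^{-1}$ is tame too.

Call a series $b(u)$ \emph{of order one} if $\jb\nabla^{-1}b(u)$ is tame. By the same lemma, $u$, $\rho\bar u$ and the components of $\nabla u$, $q$, $\bar uq$, $\psi$ and $A=a-\nabla\chi$ are of order one, as are their conjugates. By \eqref{curv}, \eqref{a0} and \eqref{A}, each of $A_0$, $\dv A$, $|A|^2$ and $\cF_{jl}$ is a finite sum of terms $\mathfrak m(b_1b_2)$, with $b_1,b_2$ of order one and $\mathfrak m$ of order zero. Moreover,
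\[
A=-2\Im\mathcal A(\rho\bar u,u),\qquad \cL u=2(\partial_ju\,\partial_ju)\,\rho\bar u .
\]
Therefore \eqref{psi} and Lemma~\ref{three} show that
\[
\cL w=J\cL u-J\dv\cL\psi=F(u)+G(u),
\]
where $(0,F,G)$ is a tame source-valued series with no linear part. The same is true of $((\Psi(u)-u)|_{t=0},0,0)$. We add these two series and substitute $u=\Psi^{-1}(w)$.
\end{proof}

\section{Probabilistic estimates}\label{s:prob}

A \emph{polynomial of degree at most $h$} is a finite sum $P=\sum_\kappa e^{i\kappa\cdot\theta}P_\kappa$ over integer vectors $\kappa=(\kappa_k)$ with $\sum_k|\kappa_k|\le h$. The coefficients may lie in any normed space.

\begin{lemma}\label{hyp}
For such a polynomial and $2\le r<\infty$,
\[
\|P\|_{L^r_\theta}\le(4r)^{h/2}\|P\|_{L^2_\theta},\qquad\|P\|_{L^2_\theta}\le16^h\|P\|_{L^1_\theta}.
\]
\end{lemma}

\begin{proof}
We follow an argument used on the discrete cube in \cite{EI}. Let $\mathcal P_t$ multiply $e^{i\kappa\cdot\theta}$ by $t^{\sum|\kappa_k|}$. For $-1\le t\le1$ this is convolution with a probability measure. Weissler's theorem \cite{Wei} states that $\mathcal P_t:L^2\to L^r$ is a contraction on the circle when $t=(r-1)^{-1/2}$. By Minkowski's inequality this extends to products of circles, and by positivity to vector-valued functions.

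The map $t\mapsto\mathcal P_tP\in L^2_\theta$ is an algebraic polynomial of degree at most $h$, bounded by $\|P\|_{L^2_\theta}$ on $[-1,1]$. The extremal property of Chebyshev polynomials gives $\|\mathcal P_{1/t}P\|_{L^2_\theta}\le(2/t)^h\|P\|_{L^2_\theta}$ for $0<t\le1$. Writing $P=\mathcal P_t\mathcal P_{1/t}P$ proves the first bound. The second follows from the first and $\|P\|_{L^2}\le\|P\|_{L^1}^{1/3}\|P\|_{L^4}^{2/3}$.
\end{proof}

\begin{proposition}\label{up}
Let $D$ be an $\cN^\sigma$-valued polynomial of degree at most $h$, each of whose coefficients has spectrum of diameter at most $R$, where $R\ge1$. Then, for $0<\eta\le1$,
\[
\|\cS D\|_{L^2_\theta Y^{\sigma-\eta}}\le R^{d/2}(C/\eta)^{h+1}\|D\|_{L^2_\theta\cN^\sigma},
\]
where $C$ does not depend on $\sigma$, $h$, $R$ or $\eta$.
\end{proposition}

\begin{proof}
Let $r=16(d+11)/\eta$. First let $v$ be an $L^2$-valued polynomial of degree at most $h$, whose coefficients have frequency $N$ and spectra of diameter $O(R)$. We claim that $y=e^{it\Delta}v$ satisfies
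\begin{equation}\label{upfree}
\|y\|_{L^2_\theta Y_N}\lesssim R^{d/2}(4r)^{(h+1)/2}N^\eta\|v\|_{L^2_\theta L^2_x}.
\end{equation}
Cut each $v_\kappa$ into $O(R^d)$ orthogonal pieces with spectra in unit cubes, number the pieces, and collect those with the same number. By the triangle and Cauchy--Schwarz inequalities, we may then assume that each $v_\kappa$ has spectrum in a unit cube, at the cost of the factor $R^{d/2}$.

The $X_N$ norm is controlled by Proposition~\ref{free}. Let $E_r$ be one of $L^r_{t,x}$, $L^2_tL^r_x$, $L_j^{2,r}$, $S_r$. Since $y$ has spatial frequency $O(N)$ and temporal frequency $O(N^2)$,
\[
\|y\|_{E_\infty}\lesssim N^{(d+2)/r}\|y\|_{E_r}.
\]
For the first three norms this is Bernstein's inequality. For $S_r$ it follows from its local form,
\[
\|y(t)\|_{L^\infty(B_z)}\lesssim N^{d/r}\int\jb{z-z'}^{-d-1}\|y(t)\|_{L^r(B_{z'})}\,dz' .
\]
Each $E_r$ is an iterated Lebesgue norm with exponents $2$ and $r$. Minkowski's inequality, Lemma~\ref{hyp} at each point $(t,x)$, and Minkowski's inequality again give
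\[
\|y\|_{L^r_\theta E_r}\le\big\|\|y\|_{L^r_\theta}\big\|_{E_r}
\le(4r)^{h/2}\big\|\|e^{it\Delta}v_\kappa\|_{\ell^2_\kappa}\big\|_{E_r}
\le(4r)^{h/2}\|e^{it\Delta}v_\kappa\|_{\ell^2_\kappa E_r}.
\]
Proposition~\ref{unit} now yields \eqref{upfree}.

Write $P_ND=(v,F,G)$. Apply \eqref{repF} to $F$ and Lemma~\ref{rep} to the coefficients of $G$. The factors $m_\lambda$ do not depend on $\kappa$, so $|\cS P_ND|$ is dominated by a superposition of moduli of free waves to which \eqref{upfree} applies. Hence $\|\cS P_ND\|_{L^2_\theta Y_N}$ is at most a constant times
\[
R^{d/2}(4r)^{(h+1)/2}N^\eta\Big(\|v\|_{L^2_{\theta,x}}+\|F\|_{L^1_tL^2_{\theta,x}}+N^{-1/2}\sum_j\|G\|_{L^1_{x_j}L^2_{\theta,t,x'}}\Big).
\]
Use the second bound of Lemma~\ref{hyp} at fixed $t$, respectively at fixed $x_j$, and then Fubini's theorem. This shows that the bracket is $O(16^h\|P_ND\|_{L^2_\theta\cN_N})$. Multiplying by $N^{\sigma-\eta}$ and summing in $\ell^2$ finishes the proof.
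\end{proof}

\section{Iteration scheme}\label{s:it}

In this section the moduli $|g_k|$ are fixed, and only the phases are random. Assume that
\begin{equation}\label{eps}
\varepsilon^2:=\sum_k\jb k^{2s}|g_k|^2\|Q_kf\|_{L^2}^2<\infty .
\end{equation}
Put $f_{(0)}=f^\omega_0$ and $f_{(\ell)}=f^\omega_\ell-f^\omega_{\ell-1}$ for $\ell\ge1$. Let $w_\alpha$ and $D_\alpha$ be the coefficients of the series in \eqref{fix} for the datum $\sum z_\ell f_{(\ell)}$. Thus $w_\alpha=\cS D_\alpha$, the sources with $|\alpha|=1$ are $(f_{(\ell)},0,0)$, and
\begin{equation}\label{rec}
D_\alpha=\sum_{m\ge2}\ \sum_{\beta^1+\dots+\beta^m=\alpha}T_m(w_{\beta^1},\dots,w_{\beta^m})\qquad\text{for }|\alpha|\ge2 .
\end{equation}
All multi-indices here are nonzero. Each $w_\alpha$ is a polynomial in finitely many phases, with compact spectrum. By induction, using \eqref{T1} and Proposition~\ref{up}, it takes values in every $Y^\sigma$.

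\begin{proposition}\label{conv}
There is $C$ such that, for every $p\ge2$, with probability at least $1-2^{1-p}$,
\[
\sum_{|\alpha|=n}\|w_\alpha\|_{Y^{\sigma_*}}\le(p^C\varepsilon)^n\qquad\text{for all }n\ge1 .
\]
\end{proposition}

\begin{proof}
The \emph{level} of $\alpha$ is the integer $j\ge0$ with $2^{j-1}<|\alpha|\le2^j$. With a constant $K\ge1$ to be chosen at the end, set
\[
\sigma_j=\sigma_*+2^{-j}\delta,\qquad \ell_j=\big\lceil K(j+1)^2\log_2p\big\rceil,\qquad h_j(\alpha)=\sum_{\ell>\ell_j}\alpha_\ell .
\]
Let $\mathbb E_j$ be the expectation conditional on the phases $\theta_k$ with $|k|\le2^{\ell_j}$. For a random variable $V\ge0$, write $[V]_{r,j}=(\mathbb E_jV^r)^{1/r}$.

Once these phases are fixed, $D_\alpha$ and $w_\alpha$ are polynomials of degree at most $h_j(\alpha)$ in the remaining ones. The coefficient of $e^{i\kappa\cdot\theta}$ has spectrum in the ball
\begin{equation}\label{ball}
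\Big|\xi-\sum_k\kappa_kk\Big|\le|\alpha|\big(2^{\ell_j}+\sqrt d\big).
\end{equation}
This is clear for $|\alpha|=1$. The property is preserved by conjugation, multipliers, restriction to $t=0$ and $\cS$, while degrees, centers and radii add under products.

\smallskip\noindent\textbf{The exceptional set.}
For $\alpha$ of level $j$, define
\[
y_\alpha=\|w_\alpha\|_{Y^{\sigma_{j+1}}},\qquad y_\alpha^*=\sup_{j'\ge j}\,[y_\alpha]_{p,j'},\qquad
\Lambda_\alpha=2^{(j+1)(\ell_j+2)}\prod_{\ell>\ell_j}(\ell+1)^{\alpha_\ell}.
\]
Since $y_\alpha$ depends on finitely many phases, $y_\alpha\le y_\alpha^*$. Apply Doob's maximal inequality, conditionally, to the martingale $(\mathbb E_{j'}y_\alpha^p)_{j'\ge j}$. It shows that
\begin{equation}\label{doob}
y_\alpha^*\le2\Lambda_\alpha[y_\alpha]_{p,j}
\end{equation}
fails with probability at most $(2\Lambda_\alpha)^{-p}\le2^{-p}\Lambda_\alpha^{-2}$. At level $j$ there are at most $2^{(j+1)(\ell_j+1)}$ choices of $(\alpha_\ell)_{\ell\le\ell_j}$. Hence
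\[
\sum_\alpha\Lambda_\alpha^{-2}\le\sum_{j\ge0}2^{-j-1}\prod_{\ell\ge1}\big(1-(\ell+1)^{-2}\big)^{-1}=2 .
\]
So \eqref{doob} holds for all $\alpha$ with probability at least $1-2^{1-p}$. From now on, all conditional expectations are evaluated at one fixed point of this event.

\smallskip\noindent\textbf{The majorant.}
Let $C_1$ and $C_2$ be large constants, independent of $K$ and $p$. Define $c(z)=\sum_{\alpha\neq0} c_\alpha z^\alpha$, with $c_\alpha\ge0$, by
\begin{equation}\label{maj}
c(z)=C_1\varepsilon\sum_\ell2^{-\delta\ell}z_\ell+\sum_{m\ge2}\big(C_1c(z)\big)^m .
\end{equation}
Define $\Gamma_{-1}=1$ and
\begin{equation}\label{Gam}
\Gamma_j(\alpha)=\Gamma_{j-1}(\alpha)\ p^{\,C_2K(j+1)^32^{1-j}|\alpha|}\prod_{\ell>\ell_j}\big((\ell+1)\,p^{C_2(j+1)}\big)^{\alpha_\ell}.
\end{equation}
These weights increase with $j$, and they are multiplicative: $\Gamma_j(\alpha+\beta)=\Gamma_j(\alpha)\Gamma_j(\beta)$. We prove by induction on $j$ that
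\begin{equation}\label{ind}
y_\alpha^*\le c_\alpha\Gamma_j(\alpha)\qquad\text{for all $\alpha$ of level $j$.}
\end{equation}

\smallskip\noindent\textbf{The sources of level $j$.}
Assume \eqref{ind} at all levels below $j$. For $|\beta|\le2^j$, put $r_\beta=2^{j+1}/|\beta|\in[2,2^{j+1}]$ and
\[
\nu_\beta=\begin{cases}\big[\|w_\beta\|_{Y^{\sigma_j}}\big]_{r_\beta,j}&\text{if $\beta$ has level less than $j$},\\[3pt]
\big[\|D_\beta\|_{\cN^{\sigma_j}}\big]_{r_\beta,j}&\text{if $\beta$ has level $j$}.\end{cases}
\]
We claim that
\begin{equation}\label{nu}
\nu_\beta\le c_\beta\,\Gamma_{j-1}(\beta)\,2^{(j+3)h_j(\beta)}\qquad\text{for }|\beta|\le2^j .
\end{equation}
If $j=0$, this follows from $\|f_{(\ell)}\|_{H^{s-\delta}}\lesssim2^{-\delta\ell}\varepsilon$, which holds for all values of the phases. Let $j\ge1$. If $\beta$ has level less than $j$, then $\|w_\beta\|_{Y^{\sigma_j}}\le y_\beta$, and Lemma~\ref{hyp} gives
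\[
\nu_\beta\le2^{(j+3)h_j(\beta)}[y_\beta]_{2,j}\le2^{(j+3)h_j(\beta)}y^*_\beta .
\]
So \eqref{nu} follows from \eqref{ind} in this case.

Now let $\alpha$ have level $j$. In each term of \eqref{rec}, at most one $\beta^l$ has level $j$. If there is one, apply \eqref{T1} with that input in $X^{\sigma_j}$, followed by Proposition~\ref{inh}. If there is none, use \eqref{T1} and $Y^{\sigma_j}\subset X^{\sigma_j}$. These estimates hold for all values of the phases. Since $1/r_\alpha=\sum_l1/r_{\beta^l}$, the conditional H\"older inequality gives
\[
\nu_\alpha\le\sum_{m\ge2}C_1^m\sum_{\beta^1+\dots+\beta^m=\alpha}\nu_{\beta^1}\cdots\nu_{\beta^m}.
\]
The weight in \eqref{nu} is multiplicative. Hence \eqref{nu} follows from \eqref{maj} by induction on $|\alpha|$.

\smallskip\noindent\textbf{The solutions of level $j$.}
Let $\alpha$ have level $j$ and put $h=h_j(\alpha)$. By \eqref{ball}, Proposition~\ref{up} applies to $D_\alpha$ with $R=C2^{j+\ell_j}$ and $\eta=\sigma_j-\sigma_{j+1}=2^{-j-1}\delta$. Together with \eqref{doob}, Lemma~\ref{hyp} and $r_\alpha\ge2$, it gives
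\[
y_\alpha^*\le2\Lambda_\alpha\,(4p)^{h/2}\,R^{d/2}(C/\eta)^{h+1}\,\nu_\alpha .
\]
Insert \eqref{nu}, and use $p\ge2$ and $2^{\ell_j}\le2p^{K(j+1)^2}$. If $C_2$ is large, we obtain
\[
y_\alpha^*\le c_\alpha\Gamma_{j-1}(\alpha)\ p^{\,C_2K(j+1)^3}\prod_{\ell>\ell_j}\big((\ell+1)\,p^{C_2(j+1)}\big)^{\alpha_\ell}.
\]
Since $2^{1-j}|\alpha|\ge1$, this proves \eqref{ind}.

\smallskip\noindent\textbf{The total loss.}
The series $\sum_j(j+1)^32^{1-j}$ converges, so the middle factors in \eqref{Gam} have product at most $p^{CK|\alpha|}$. For a fixed $\ell$, the levels $j$ with $\ell_j<\ell$ are $0,\dots,t-1$, for some $t\ge0$ with $Kt^2\log_2p\le\ell$. Using $\log_2(\ell+1)\le2\sqrt\ell$, we find
\[
\prod_{j<t}(\ell+1)\,p^{C_2(j+1)}\le(\ell+1)^t\,p^{C_2t^2}\le2^{\,2\ell/\sqrt K+C_2\ell/K}\le2^{\delta\ell/2},
\]
provided that $K$ is large. We fix such a $K$. Then
\[
\|w_\alpha\|_{Y^{\sigma_*}}\le y^*_\alpha\le p^{C|\alpha|}\,c_\alpha\prod_\ell2^{\delta\ell\alpha_\ell/2}.
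\]
Finally, substitute $z_\ell=2^{\delta\ell/2}x$ in \eqref{maj}. The equation becomes $c=C'\varepsilon x+\sum_{m\ge2}(C_1c)^m$ with $C'<\infty$. By the analytic implicit function theorem, the coefficient of $x^n$ in $c$ is at most $(C\varepsilon)^n$. This proves the proposition.
\end{proof}

\section{Proof of Theorem~\ref{main}}\label{s:pf}

Uniqueness comes from an elementary $L^2$ estimate. Related energy arguments appear in \cite{MZW,JS}.

\begin{lemma}\label{uniq}
Let $\phi,\phi'$ be weak solutions of \eqref{SM} on an interval $I\ni0$, both in the class of Theorem~\ref{main}(2). If $\phi(0)=\phi'(0)$, then $\phi=\phi'$.
\end{lemma}

\begin{proof}
The difference lies in $L^\infty_tH^1$ and its time derivative in $L^\infty_tH^{-1}$. So its squared $L^2$ norm is absolutely continuous, and
\[
\frac d{dt}\|\phi-\phi'\|_{L^2}^2=2\int(\phi-\phi')\cdot(\partial_j\phi\times\partial_j\phi')\,dx .
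\]
At a given point, rotate the target so that $\phi=(\sin\vartheta,0,\cos\vartheta)$ and $\phi'=(-\sin\vartheta,0,\cos\vartheta)$. Tangent vectors at these points have the form $V=(a\cos\vartheta,b,-a\sin\vartheta)$ and $V'=(a'\cos\vartheta,b',a'\sin\vartheta)$. Therefore
\[
|(\phi-\phi')\cdot(V\times V')|=2\sin^2\vartheta\,|ab'+a'b|\le\tfrac12|\phi-\phi'|^2|V||V'| .
\]
Gr\"onwall's inequality applies, since $\|\nabla\phi\|_{L^\infty_x}\|\nabla\phi'\|_{L^\infty_x}$ is integrable in time.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $p\ge2$. By Minkowski's inequality, the quantity in \eqref{eps} satisfies $\|\varepsilon\|_{L^p_\omega}\lesssim\sqrt p\,\|f\|_{H^s}$. Hence $\varepsilon\lesssim\sqrt p\,\|f\|_{H^s}$ outside an event of probability $2^{-p}$. We work on the event, of probability at least $1-3\cdot2^{-p}$, where this bound and the conclusion of Proposition~\ref{conv} both hold.

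\smallskip\noindent\textbf{Bounds for the expansion.}
Let $w_n^L$ be the sum of the $w_\alpha$ with $|\alpha|=n$ and $\alpha_\ell=0$ for $\ell>L$. Define $u_n^L$ in the same way. Then $u_n^L$ is the $n$-linear term of the Picard series with datum $f_L^\omega$.

By Proposition~\ref{conv}, for each $n$ the sequence $w_n^L$ is Cauchy in $Y^{\sigma_*}$ as $L\to\infty$. By Proposition~\ref{free}, $w_1^L=e^{it\Delta}f_L^\omega$ is Cauchy in $X^s$, with norm $O(\varepsilon)$. For $n\ge2$,
\[
w_n^L=\cS\sum_{m\ge2}\ \sum_{n_1+\dots+n_m=n}T_m(w^L_{n_1},\dots,w^L_{n_m}).
\]
By \eqref{T2}, Proposition~\ref{inh} and induction on $n$, each sequence $w_n^L$ is Cauchy in $Z$. Moreover, $b_n=\sup_L\|w_n^L\|_Z$ satisfies
\[
b_n\le(p^C\|f\|_{H^s})^n+\sum_{m\ge2}C^m\sum_{n_1+\dots+n_m=n}b_{n_1}\cdots b_{n_m}.
\]
Comparison with the analytic solution of $b=x/(1-x)+\sum_{m\ge2}(Cb)^m$ gives $b_n\le(p^{C'}\|f\|_{H^s})^n$. Since $\Psi^{-1}$ is tame, each sequence $u_n^L$ is also Cauchy in $Z$, and
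\begin{equation}\label{final}
\sup_L\|u_n^L\|_Z\le(p^{C_3}\|f\|_{H^s})^n\qquad\text{for all }n\ge1 .
\end{equation}

\smallskip\noindent\textbf{Existence and approximation.}
Choose $p$ so that $p^{C_3}\|f\|_{H^s}=c_0$, a small constant. This gives the stated probability with $\gamma=1/C_3$. If this $p$ is less than $2$, the theorem is vacuous for large $C$.

Since $\sigma_*>1$, the norm of $Z$ controls the norm in \eqref{class}. By \eqref{final}, the series $u^L=\sum_nu_n^L$ converges absolutely in the space \eqref{class}, uniformly in $L$. Hence $u^L$ converges in that space to $u=\sum_n\lim_Lu_n^L$.

For small $c_0$ we have $\sum_n\|u^L_n\|_{L^\infty_{t,x}}\le1/2$. The expansion of the right-hand side of \eqref{eq} then converges absolutely in $L^\infty_tL^2_x$. So $u^L$ solves \eqref{eq} with datum $f_L^\omega$, and $u$ solves it with datum $f^\omega$.

The spectrum of $u_n^L$ lies in the ball of radius $n(2^L+\sqrt d)$ about the origin. Hence \eqref{final} gives $u^L\in C(\R;H^m)$ for every $m$, and the equation shows that $u^L$ is smooth. The maps $\Pi(u^L)$ are smooth solutions of \eqref{SM}, and $\Pi(u^L)-\Pi(u)\to0$ in $L^\infty_tH^1$. Thus $\Pi(u)$ is a weak solution. Together with Lemma~\ref{uniq}, this proves (1), (2) and (3).

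\smallskip\noindent\textbf{Scattering.}
Each $\cL u_n^L$ has compact spectrum and is a finite sum of products of at least three factors, all in $L^\infty_tL^2_x\cap L^2_tL^\infty_x\cap L^\infty_{t,x}$. Hence $\cL u_n^L\in L^1_tH^s$, and $e^{-it\Delta}u_n^L(t)$ has limits in $H^s$ as $t\to\pm\infty$. This property is preserved by convergence in $C_b(\R;H^s)$, which proves (4).
\end{proof}

Almost every $\omega$ satisfies \eqref{final} for some $p$. Since $u_n^L$ is homogeneous of degree $n$ in the datum, this also proves the remark on $\lambda f^\omega$ made in the introduction.

\appendix
\section{Divergence of the cubic term below the energy regularity}

\begin{proof}[Proof of Theorem~\ref{sharp}]
Let $\varphi\ne0$ be a Schwartz function with spectrum in a small ball about the origin on which $\zeta=1$. For a rapidly increasing sequence $N_n=2^{L_n}$, set
\[
f=\sum_{n\ge1}a_ne^{iN_nx_1}\varphi\in H^s,\qquad a_n=2^{-n}N_n^{-s}.
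\]
Randomization multiplies the $n$-th term by $\gamma_n=g_{N_ne_1}$. By the Borel--Cantelli lemma, there is an almost surely finite $B$ such that $(Bn)^{-1}\le|\gamma_n|\le Bn$ for all $n$.

Write $y=e^{it\Delta}f^\omega_{L_n}=y'+y_n$, where $y_n$ is the evolution of the $n$-th term. With $W=e^{it\Delta}\varphi$,
\[
y_n=\gamma_na_n\,e^{i(N_nx_1-N_n^2t)}\,W(t,x-2N_nte_1).
\]
The cubic term solves $\cL u_3^{L_n}=2\bar y\,\partial_jy\,\partial_jy$ with zero datum. If $N_n\gg N_{n-1}$, the part of this forcing with spectrum in $\{|\xi-N_ne_1|\le N_n/2\}$ is $F+G$, where
\[
F=2\bar y_n\,\partial_jy_n\,\partial_jy_n,\qquad G=4\,\overline{y'}\,\partial_jy'\,\partial_jy_n .
\]

In the Galilean frame of $y_n$, the term $F$ equals
\[
-2|\gamma_n|^2\gamma_na_n^3\big(N_n^2|W|^2W+O_{L^\infty_tL^2_x}(N_n)\big).
\]
As $t\to0$, the Duhamel integral of $|W|^2W$ is $t|\varphi|^2\varphi+o(t)$ in $L^2$. So there is $t_0>0$, depending only on $\varphi$, such that for large $N_n$
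\[
\|\cS(0,F,0)(t)\|_{L^2}\gtrsim t\,|\gamma_n|^3a_n^3N_n^2,\qquad 0<t\le t_0 .
\]

On the other hand, $\|G\|_{L_j^{1,2}}\lesssim\|\nabla y_n\|_{S_*}\|y'\|_{M_\infty}\|\nabla y'\|_{M_\infty}$. By Propositions~\ref{free}, \ref{unit} and~\ref{inh},
\[
\|\cS(0,0,G)\|_{L^\infty_tL^2_x}\le B^3C_na_n,
\]
where $C_n$ depends on $n$ and $N_1,\dots,N_{n-1}$, but not on $N_n$. Therefore
\[
\|u_3^{L_n}(t)\|_{H^s}\ge c\,t\,B^{-3}n^{-3}8^{-n}N_n^{2-2s}-CB^3C_n .
\]
Since $s<1$, we can choose $N_n$ inductively so that $n^{-3}8^{-n}N_n^{2-2s}\ge n(1+C_n)$. The right-hand side then tends to infinity for every $t\in(0,t_0]$.
\end{proof}

\end{document}
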